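\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\loc}{Q^{\mathrm{loc}}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{An explicit bound for the rank of new regular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is regular if congruences are the only obstruction to its representing a positive integer. It is new if, in addition, no proper subform takes the same values. Kim and Oh showed that new regular forms have bounded rank, but their proof gives no value for the bound.
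In this article, we prove unconditionally that the rank is less than $10^{10^6}$. We also give an explicit finite test for regularity in all ranks exceeding 3. The primes at which a primitive regular form of such a rank can fail to be locally universal are shown to be exactly $2,3,5,7,11,13,17$ and $23$.
\end{abstract}

\maketitle

\section{Introduction} \label{secint}

By {\it a quadratic form of rank $k$} we mean a positive definite polynomial
$$
f=f(x_1,x_2,\dots,x_k)=\sum_{1\le i\le j\le k}a_{ij}x_ix_j\qquad (a_{ij}\in \z).
$$
It is {\it primitive} if the $a_{ij}$ have no common prime factor, and {\it classical} if $a_{ij}$ is even whenever $i<j$.
A positive integer $n$ is {\it represented} by $f$ if $f=n$ has a solution over $\z$, and {\it locally represented} if it has a solution over $\z_p$ for each prime $p$.
Following Dickson \cite{Di}, we call $f$ {\it regular} when these two notions coincide.
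A {\it universal} form, that is, one representing every positive integer, is of course regular.

Watson \cite{W1} proved that the primitive regular ternary forms fall into finitely many classes.
Jagy, Kaplansky and Schiemann \cite{JKS} reduced the possibilities to 913 forms and confirmed all but 22 of them.
Oh \cite{Oh} settled eight more, and Lemke Oliver \cite{LO} treated the other fourteen under the generalized Riemann hypothesis.

In rank 4 there are infinitely many primitive regular forms, as Earnest \cite{E} showed.
There are also regular forms of every higher rank, since one may add variables to a universal form at will.
The following notion discards such examples.
A {\it subform} of $f$ is the restriction of $f$ to a subgroup of $\z^k$.
A regular form is {\it new} if no proper subform represents the same integers.

The rank of a new regular form is under control in several special cases.
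It is at most 5 for classical universal forms by Bhargava's proof of the 15-theorem \cite{B}, and general universal forms are covered by the 290-theorem \cite{BH}.
M. Kim showed that it is at most 5 for diagonal forms \cite{K1}, and that the analogous bound for triangular forms is 4 \cite{K2}.
Chan, Earnest and Oh \cite{CEO} proved a finiteness theorem under a stronger notion of newness, which excludes infinite families of new regular forms such as
\begin{equation} \label{eqfamily}
x^2+y^2+z^2+2^{2r-1}w^2\qquad (r=1,2,\dots).
\end{equation}
For arbitrary forms, Kim and Oh obtained the following.

\begin{thm}[Theorem 3.1 of \cite{KO}] \label{thmko}
There is a constant $C$ such that every new regular quadratic form has rank at most $C$.
\end{thm}

They work with classical forms, which makes no difference because scaling affects neither regularity nor newness.
Their constant is a sum of cardinalities of criterion sets supplied by the finiteness theorem of \cite{KKO}.
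As they point out, no quantitative version of that theorem was available, and so the problem of finding an explicit $C$ was left open.

The difficulty lies in families like \eqref{eqfamily}.
Explicit local-global theorems, such as those of \cite{Ha}, \cite{HI} and \cite{KMVY}, give thresholds depending on the determinant, which is unbounded along a family.
Moreover, a ternary subform has to supply all values in an arbitrarily long initial range, and we cannot assume that this subform is regular.

We solve the problem through three theorems.
For a form $f$ of rank at least 4, let $N(f)$ be the least positive integer all of whose positive multiples are locally represented by $f$ (see Lemma \ref{lemN}).
Thus $p$ divides $N(f)$ exactly when some $p$-adic integer is not represented by $f$ over $\z_p$. Put
$$
\mathcal P=\{2,3,5,7,11,13,17,23\}.
$$

\begin{thm} \label{thmprimes}
A prime $p$ divides $N(f)$ for some primitive regular form $f$ of rank at least 4 if and only if $p\in \mathcal P$.
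\end{thm}

It was known that only finitely many primes occur (see \cite[Lemma 3.1]{CEO} and \cite[Section 2]{KO}).
We isolate one prime by taking Watson transformations at the others, as is done for triangular forms in \cite[Section 3]{K2}.
We then compare the Cauchy--Schwarz inequality with the congruences satisfied by inner products.

\begin{thm} \label{thmtest}
A quadratic form $f$ of rank at least 4 is regular if and only if it represents every locally represented integer not exceeding $10^{10^6}N(f)$.
\end{thm}

The linear dependence on $N(f)$ is best possible (see Remark \ref{rmksharp}), and it is what the bound for the rank requires.
To represent a large integer, we subtract a multiple of a square and represent the remainder by a coset of a ternary lattice of bounded determinant.
This kind of reduction is classical (compare \cite{HKK}).
Here we use it to prescribe the splitting of a few thousand small primes in the quadratic field attached to the remainder, and to avoid the one possible exception in Tatuzawa's class number bound \cite{T}.
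Linnik's ergodic method \cite{Li}, in the form given to it by Ellenberg, Michel and Venkatesh \cite{EMV}, can then be carried out with numerical constants.

\begin{thm} \label{thmrank}
Every regular quadratic form has a subform of rank less than $10^{10^6}$ which represents the same integers.
In particular, every new regular quadratic form has rank less than $10^{10^6}$.
\end{thm}

Although $N(f)$ is unbounded, it divides the determinant of every quaternary subform.
As a result, the values of $f$ up to a fixed multiple of $N(f)$ are covered by a bounded number of cosets of one ternary subform.
We have not tried to optimize the constant, which is presumably far above the true maximum.

Section \ref{secpre} fixes the notation and recalls the Watson transformations.
Theorem \ref{thmprimes} is proved in Section \ref{secprimes}.
In Section \ref{secter}, we establish an explicit representation theorem for cosets of ternary lattices.
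Theorems \ref{thmtest} and \ref{thmrank} are deduced from it in Section \ref{sechigh}.

\section{Preliminaries} \label{secpre}

From now on we speak of lattices rather than forms.
A {\it lattice} is a free $\z$-module $L$ of finite rank with a positive definite quadratic map $Q:L\to \z$.
It is primitive if $Q(L)$ generates $\z$. We put
$$
b(x,y)=Q(x+y)-Q(x)-Q(y),\qquad \det L=\det \big(b(e_i,e_j)\big),
$$
where $\{e_i\}$ is a basis of $L$.
Then $\det L\le \prod_i 2Q(e_i)$, and $\det L$ is even when the rank is odd.
The dual $L^{\#}$ is taken with respect to $b$, so that $[L^{\#}:L]=\det L$.
We write $L_p=L\otimes \z_p$, and $\loc(L)$ denotes the set of positive integers lying in $Q(L_p)$ for all $p$.
We say that $L$ is {\it regular up to $T$} if it represents all $n\in \loc(L)$ with $n\le T$.
Our reference for the local theory is \cite{OM}.

Recall that a unimodular $\z_p$-lattice with $p$ odd represents all units if its rank is at least 2, and is isotropic if its rank is at least 3.
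If it is isotropic, then it represents every element of $\z_p$ by a primitive vector.
We use Hensel's lemma in the following form:
\begin{equation} \label{eqhensel}
\{\epsilon \theta+p\gamma \theta^2 : \theta \in \z_p\}=\z_p\qquad (\epsilon \in \z_p^{\times},\ \gamma \in \z_p).
\end{equation}

\begin{lem} \label{lemN}
If $J$ is a quaternary lattice, then $(\det J)\z_p\subseteq Q(J_p)$ for every prime $p$.
\end{lem}

\begin{proof}
Let $J'\supseteq J_p$ be maximal among the lattices on $\q_pJ$ whose values lie in $\z_p$.
The space $\q_pJ$ is universal, each vector with value in $\z_p$ lies in a maximal lattice, and all maximal lattices are isometric \cite[63:18, 91:2]{OM}.
Hence $Q(J')=\z_p$.
If $i=[J':J_p]$, then $iJ'\subseteq J_p$ and $i^2$ divides $\det J$.
The lemma follows.
\end{proof}

For the rest of this section, $L$ has rank at least 4.
Let $\nu_p=\nu_p(L)$ be the least integer such that $p^{\nu_p}\z_p\subseteq Q(L_p)$, and put $N(L)=\prod_p p^{\nu_p}$.
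By Lemma \ref{lemN}, this is well defined and
\begin{equation} \label{eqdivides}
N(L)\mid \det J\quad \text{for every quaternary sublattice $J$ of $L$.}
\end{equation}
Since $Q(L_p)$ is compact, $N(L)$ is the invariant defined in the introduction.

\begin{lem} \label{leminner}
Let $0\le j\le \nu_p$ and $x,y\in L_p$.
If $Q(x),Q(y)\in p^j\z_p$, then $b(x,y)\in p^j\z_p$.
\end{lem}

\begin{proof}
Suppose that $i=\ord_p b(x,y)<j$.
By \eqref{eqhensel}, the values $Q(\theta x+y)$ with $\theta \in \z_p$ fill $p^i\z_p$.
Then $\nu_p\le i$, a contradiction.
\end{proof}

For a positive divisor $c$ of $N(L)$, Lemma \ref{leminner} shows that
$$
\Lambda_c(L)=\{x\in L : Q(x)\equiv 0\Mod c\}
$$
is a sublattice containing $cL$.
Let $\lambda_c(L)$ be this module with the quadratic map $Q/c$.
This is a version of the transformation of Watson \cite{W1,W2}; see \cite{KP} for the same construction over totally real fields.

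\begin{lem} \label{lemwatson}
Let $c\mid N(L)$. Then $N(\lambda_c(L))=N(L)/c$.
If $L$ is regular up to $N(L)$, then $\lambda_c(L)$ is regular up to $N(\lambda_c(L))$.
\end{lem}

\begin{proof}
The condition defining $\Lambda_c(L)$ depends only on $x$ modulo $cL$.
Hence $\Lambda_c(L)_p=\{x\in L_p : Q(x)\in c\z_p\}$ for all $p$.
It follows that, over $\z$ or over any $\z_p$, an element $n$ of the ring is represented by $\lambda_c(L)$ if and only if $cn$ is represented by $L$.
This gives both assertions.
\end{proof}

\section{Local obstructions of regular forms} \label{secprimes}

\subsection{The possible primes}

\begin{prop} \label{propprimes}
Let $L$ be a primitive lattice of rank at least 4 which is regular up to $N(L)$.
Then every prime divisor of $N(L)$ belongs to $\mathcal P$.
\end{prop}

\begin{proof}
Let $p\ge 19$ divide $N(L)$. We must show that $p=23$.
Apply $\lambda_c$, where $c$ is the part of $N(L)$ prime to $p$.
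By Lemma \ref{lemwatson}, we may then assume that $N(L)>1$ is a power of $p$, that $L$ is regular up to $N(L)$, and that $L_p$ represents a unit.
In particular, $L$ represents every positive integer $n<p$ lying in $Q(L_p)$.

Write $L_p=L_0\perp L_1\perp L_2$, where $L_0\ne 0$ is unimodular, $L_1$ is $p$-modular or zero, and $Q(L_2)\subseteq p^2\z_p$.
Since $Q(L_p)\ne \z_p$, either $L_0$ has rank 1, or $L_0$ is anisotropic of rank 2 and $L_1$ has rank at most 1.

First, assume that $L_0$ has rank 2 and $L_1=0$.
Then $p^2$ divides the determinant of every ternary sublattice, and $L$ represents $1,2,3$ and $5$.
Two vectors with values 1 and 2 span a binary lattice of determinant $8$, $7$ or $4$.
Its rational span omits $5$ in the first case and $3$ in the other two.
So $L$ has a ternary sublattice of determinant at most $8\cdot 1\cdot 2\cdot 5<p^2$, a contradiction.

Next, assume that $L_0$ has rank 2 and $L_1$ has rank 1.
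Then $\Lambda_p(L)_p=pL_0\perp L_1\perp L_2$, so the unimodular component of $\lambda_p(L)_p$ has rank 1.
In particular, $p$ still divides $N(\lambda_p(L))$, and we may replace $L$ by $\lambda_p(L)$.

It remains to treat the case when $L_0$ has rank 1.
Here $Q(x)\equiv \epsilon\, l(x)^2\Mod p$ for a unit $\epsilon$ and a linear form $l$, and hence $b(x,y)^2\equiv 4Q(x)Q(y)\Mod p$.
The lattice $L$ represents every element of
$$
\mathcal C=\left\{0<n<p : \leg np=\leg{\epsilon}{p}\right\}.
$$
By the Cauchy--Schwarz inequality, for any $n,n'\in \mathcal C$ there is an integer $r$ with
\begin{equation} \label{eqcs}
0<r\le 2\sqrt{nn'},\qquad r^2\equiv 4nn'\Mod p.
\end{equation}
Let $a=\min \mathcal C$ and take $n'=a$.
Distinct $n$ require distinct $r$, so that $(p-1)/2\le 2\sqrt{a(p-1)}$, that is,
$$
p\le 16a+1.
$$
Thus $a>1$, and $a$ is the least quadratic nonresidue modulo $p$, which is a prime.
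Since $0<a\lceil p/a\rceil-p<a$, the integer $\lceil p/a\rceil$ is also a nonresidue, whence $a(a-1)<p$.
Therefore $a\le 17$ and $p\le 273$.

If $a=2$, then $p\le 33$, so $p$ is 19 or 29.
In both cases $3\in \mathcal C$, and \eqref{eqcs} fails for $(n,n')=(2,3)$.
If $a=3$, then $p\le 49$, so $p$ is 31 or 41.
If $a=5$, then $p\le 81$, so $p$ is 23, 47 or 73.
If $a\ge 7$, then $p\equiv \pm 1,\pm 49\Mod{120}$, so $p$ is 71, 191, 239 or 241.
Each of these has $a=7$, and then $p\le 113$ leaves only $p=71$.

In all the cases with $a\ge 3$ we have $2a\in \mathcal C$.
For $p\ne 23$, the least positive solution of $r^2\equiv 8a^2\Mod p$ is as follows:
$$
\begin{array}{c|ccccc}
p&31&41&47&73&71\\ \hline
a&3&3&5&5&7\\
r&14&20&23&28&26
\end{array}
$$
Each time $r^2>8a^2$, contrary to \eqref{eqcs}. Hence $p=23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprimes}]
By Proposition \ref{propprimes}, we only need an example for each $p\in \mathcal P$.
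Let $I_4$ be the sum of the squares of four further variables.
The form $x^2+4I_4$ represents exactly the positive integers congruent to 0 or 1 modulo 4, both globally and locally. This settles $p=2$.
For odd $p\in \mathcal P$, consider the positive definite forms
\begin{align*}
g_3&=g_5=x^2,\qquad g_7=x^2+xy+2y^2,\qquad g_{11}=x^2+xy+3y^2,\\
g_{13}&=2x^2+5y^2+5z^2+xy+xz-3yz,\\
g_{17}&=3x^2+5y^2+6z^2+3xy+2xz+yz,\\
g_{23}&=5x^2+7y^2+10z^2+14w^2+5xy+4xz+2yz-2xw-yw-10zw.
\end{align*}
Table \ref{tableg} expresses $g_p$ modulo $p$ as $\epsilon\, l^2$ with $l$ linear.
It also lists some values of $g_p$, all attained with variables of absolute value at most 3.
These are all the integers $0<n<p$ with $\leg np=\leg{\epsilon}p$.
By the four-square theorem, the primitive form $g_p+pI_4$ represents every positive $n$ with $\leg np\ne -\leg{\epsilon}p$.
It represents no other $n$ even modulo $p$.
Hence it is regular, and $p$ divides $N(g_p+pI_4)$.
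\end{proof}

\begin{table}[ht]
\caption{The forms $g_p$} \label{tableg}
\begin{tabular}{cll}
\hline
$p$ & $g_p$ modulo $p$ & values of $g_p$\\
\hline
3 & $x^2$ & $1$\\
5 & $x^2$ & $1,4$\\
7 & $(x+4y)^2$ & $1,2,4$\\
11 & $(x+6y)^2$ & $1,3,4,5,9$\\
13 & $2(x-3y-3z)^2$ & $2,5,6,7,8,11$\\
17 & $3(x+9y+6z)^2$ & $3,5,6,7,10,11,12,14$\\
23 & $5(x+12y+5z+9w)^2$ & $5,7,10,11,14,15,17,19,20,21,22$\\
\hline
\end{tabular}
\end{table}

\subsection{Ternary sublattices}

\begin{lem} \label{lemsection}
Let $L$ be as in Proposition \ref{propprimes}, and let $M$ be a sublattice representing all $n\in \loc(L)$ with $n\le 10^{35}$.
Then $M$ contains a ternary lattice $K$ with $\det K<10^{54}$.
\end{lem}

\begin{proof}
Put $W=8\cdot 3\cdot 5\cdot 7\cdot 11\cdot 13\cdot 17\cdot 23<5\cdot 10^7$.
Each $L_p$ represents a unit, and $Q(L_p)=\z_p$ for $p\nmid W$.
Hence there is an integer $a$ prime to $W$ such that $\loc(L)$ contains all positive integers congruent to $a$ modulo $W$.

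Choose two of them, $a_1,a_2\le 19W<10^9$, with $a_1\equiv 1$ and $a_2\equiv -1\Mod{19}$.
As $a_1a_2$ is not a square, two vectors of $M$ with these values span a binary lattice $K'$.
Put $D=\det K'<4\cdot 10^{18}$.
The Kronecker symbol $\leg{-D}{\cdot}$ is an odd character modulo $D$.
So $DW-1$ has a prime factor $\ell$ with $\leg{-D}{\ell}=-1$, and $\ell \nmid W$.
Every nonzero value of $Q$ on $\q K'$ has even order at $\ell$.

Take $0<t\le 2W$ with $\ell \nmid t$ and $\ell t\equiv a\Mod W$.
Then $a_3=\ell t<2\cdot 10^{34}$ is represented by a vector of $M$ outside $\q K'$.
Together with $K'$, it spans a ternary lattice of determinant at most $8a_1a_2a_3<10^{54}$.
\end{proof}

\section{Representations by cosets of ternary lattices} \label{secter}

Throughout this section, $K$ is a ternary lattice with $m=\det K<10^{54}$. Note that $m$ is even.
Our aim is Proposition \ref{propter}.
The theorem of Duke and Schulze-Pillot \cite{DS} gives results of this kind without splitting conditions, but we need a numerical threshold.
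We count paths in a Ramanujan graph as in \cite{EMV}.
In place of Linnik's basic lemma, we use a set of auxiliary primes and the elementary Lemma \ref{lemcap}.

\subsection{Two counting lemmas}

Tatuzawa's theorem \cite[Theorem 2]{T} says the following.
For $0<\varepsilon<1/2$, the inequality $L(1,\chi)>0.655\,\varepsilon k^{-\varepsilon}$ holds for all real primitive characters $\chi$ of conductor $k\ge \max(e^{1/\varepsilon},e^{11.2})$, with at most one exception.

We take $\varepsilon=1/100$.
Let $\mathcal E$ consist of the quadratic field belonging to the exceptional character, if there is one, and the quadratic subfields of the $4m$-th cyclotomic field. Then
$$
|\mathcal E|\le 2m+1<2^{200}.
$$

\begin{lem} \label{lemclass}
If $\q(\sqrt{-d})\notin \mathcal E$, then the imaginary quadratic order of discriminant $-d$ has class number $h(-d)\ge 10^{-24}d^{0.49}$.
\end{lem}

\begin{proof}
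Write $d=kc^2$ with $-k$ fundamental.
We have $h(-k)\ge 10^{-22}k^{0.49}$.
This is trivial if $k<e^{100}$, and otherwise it follows from Tatuzawa's theorem and $h(-k)\ge \sqrt k\,L(1,\chi)/\pi$.
The class number formula for orders gives
$$
h(-d)\ge \tfrac13 h(-k)\,c\prod_{p\mid c}(1-1/p).
$$
The product is at least $c^{-0.02}/6$, because $1-1/p\ge p^{-0.02}$ for $p\ge 19$ and $\prod_{p\le 17}(1-1/p)>1/6$.
\end{proof}

The next argument is Jarn\'{\i}k's \cite{J}.
For its use on spherical caps, see \cite[Section 2]{BR}.

\begin{lem} \label{lemcap}
Let $\Gamma$ be a full lattice in Euclidean 3-space on which the inner product takes integer values.
Let $d$ and $Y\ge 2d^{3/8}$ be positive integers, and let $\Gamma_1\subseteq Y\Gamma$ be a sublattice with $[\Gamma:\Gamma_1]=Y^4$.
Then a coset of $\Gamma_1$ contains at most $4d^{1/12}$ vectors of length $\sqrt d$.
\end{lem}

\begin{proof}
If four such vectors did not lie in an affine plane, then three of their differences would span a parallelepiped of volume at least $Y^4\ge 16d^{3/2}$.
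This exceeds $(2\sqrt d)^3$, which is impossible.
Hence all of them lie on a circle of radius $\rho \le \sqrt d$.

Suppose that there are $j\ge 3$ of them.
Some two adjacent arcs have angles $\alpha,\beta$ with $\alpha+\beta \le 4\pi/j$.
The triangle formed by their endpoints has its edges in $Y\Gamma$, so its area is at least $Y^2/2$. Thus
$$
2d^{3/4}\le \frac{Y^2}2\le 2\rho^2\sin \frac{\alpha}2\sin \frac{\beta}2\sin \frac{\alpha+\beta}2\le \frac{d(\alpha+\beta)^3}{16}\le \frac{4\pi^3d}{j^3},
$$
and $j^3\le 2\pi^3d^{1/4}<64d^{1/4}$.
\end{proof}

\subsection{The associated quaternion order}

The facts on quaternion algebras used here can be found in \cite{V}.
The even Clifford algebra $\OO$ of $K$ is an order of reduced discriminant $m/2$ in a definite quaternion algebra $B$ over $\q$ \cite[Chapter 22]{V}. Put
$$
S=\{\xi-\bar{\xi} : \xi \in \OO\}.
$$
If $e_1,e_2,e_3$ is a basis of $K$, then $e_2e_3-e_3e_2$, $e_3e_1-e_1e_3$, $e_1e_2-e_2e_1$ is a basis of $S$.
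Since $\nrd(xy-yx)=4Q(x)Q(y)-b(x,y)^2$ for $x,y\in K$, the Gram matrix of this basis for the inner product $\frac12\trd(\xi \bar{\xi'})$ is the adjugate of $\big(b(e_i,e_j)\big)$.
So the inner product is integral on $S$, and we may identify
\begin{equation} \label{eqident}
(K^{\#},2mQ)=(S,\nrd).
\end{equation}
Under this identification, $mS\subseteq K$.

A hat will denote the tensor product with $\widehat{\z}=\prod_p\z_p$.
Define a compact open subgroup $U=\prod_pU_p$ of $\widehat B^{\times}$ by
$$
U_p=\begin{cases}\z_p^{\times}(1+m\OO_p)&\text{if}\ p\mid m,\\
\OO_p^{\times}\simeq \mathrm{GL}_2(\z_p)&\text{otherwise}.\end{cases}
$$
Conjugation by $U$ is trivial on $\widehat{\OO}/m\widehat{\OO}$.
Hence it preserves $\widehat S$ and is trivial on $\widehat S/m\widehat S$.
The group
$$
C=\widehat{\q}^{\times}/\q_{>0}\nrd(U)
$$
is a quotient of $(\z/4m\z)^{\times}$ in which all squares are trivial. In particular, $|C|\le 2m$.
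Let $G$ be the kernel of the map $\widehat B^{\times}\to C$ induced by $\nrd$.
It contains $B^{\times}$ and $U$.
We give the compact space $X=B^{\times}\backslash G$ its $G$-invariant probability measure.

\begin{lem} \label{lemmass}
If $U'$ is an open subgroup of $U$, then every $U'$-orbit in $X$ has measure at least $10^{-272}/[U:U']$.
\end{lem}

\begin{proof}
Let $\OO'\supseteq \OO$ be a maximal order and let $D$ be its reduced discriminant.
A finite subgroup of $B^{\times}$ has order at most 24, so the class number of $\OO'$ is at most $D$ by Eichler's mass formula.
Comparing additive measures at the primes dividing $m$, we get
$$
[\widehat{\OO'}^{\times}:U]\le [\OO':m\OO]=m^5/(2D).
$$
Hence $U$ has at most $m^5$ orbits in $X$, and $\operatorname{vol}(U)\ge m^{-5}$ for the Haar measure of $G$ inducing the measure of $X$.
The $U'$-orbit of $x$ has measure $\operatorname{vol}(U')/|B^{\times}\cap xU'x^{-1}|$, which is at least $1/(24m^5[U:U'])$.
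\end{proof}

For $p\nmid m$, we say that an element of $B_p^{\times}$ has {\it type $r$} if it lies in $\q_p^{\times}U_p\diag(p^r,1)U_p$, where $r\ge 0$.
An element and its inverse have the same type.

\begin{lem} \label{lemram}
Let $\Sigma$ be a finite set of primes not dividing $m$.
Let $U'\subseteq U$ be an open subgroup with $\nrd(U')=\nrd(U)$ which contains $\widehat{\z}^{\times}$ and all $U_p$ with $p\in \Sigma$.
Let $t\in G$ have type $r_p$ at each $p\in \Sigma$, and component 1 elsewhere.
If $\varphi,\psi$ are real $U'$-invariant functions on $X$ with integral zero, then
$$
\left|\int_X\varphi(xt)\psi(x)\,dx\right|\le \|\varphi\|_2\|\psi\|_2\prod_{p\in \Sigma}(r_p+1)p^{-r_p/2}.
$$
\end{lem}

\begin{proof}
Extend $\varphi$ and $\psi$ by zero to $B^{\times}\backslash \widehat B^{\times}$, and let $\chi$ be a character of $\widehat{\q}^{\times}/\q_{>0}$.
If $\chi$ is trivial on $\nrd(U')$, then $\chi \circ \nrd$ is identically 1 on $G$. It is then orthogonal to $\varphi$ and $\psi$ because their integrals vanish.
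Otherwise it is orthogonal to them because they are $U'$-invariant.

Hence $\varphi$ and $\psi$ lie in a sum of infinite-dimensional automorphic representations, trivial on the center and at the real place.
By the Jacquet--Langlands correspondence \cite{JL}, these come from holomorphic newforms of weight 2.
The Ramanujan bound for such forms \cite{De} says that their components at $p\in \Sigma$ are tempered.
On the spherical vector of a tempered representation, the average over a double coset of type $r$ acts by a scalar of absolute value at most $(r+1)p^{-r/2}$.
\end{proof}

\subsection{An explicit form of Linnik's theorem}

\begin{prop} \label{propter}
Let $d$ be a positive integer.
Suppose that, for every prime $p$, we are given $z_p\in K_p^{\#}\setminus pK_p^{\#}$ with $2mQ(z_p)=d$.
Assume the following:
\begin{enumerate}[(i)]
\item $d\ge 10^{625000}$ and $\q(\sqrt{-d})\notin \mathcal E$;
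\item there is a prime $q<10^{330}$ with $q\nmid m$ and $\leg{-d}q=1$;
\item there are distinct primes $q_1,\dots,q_{3000}$ between $400$ and $40000$, not dividing $mq$, each of which satisfies $\leg{-d}{q_i}=1$ or $\ord_{q_i}d=1$.
\end{enumerate}
Then there is $w\in K^{\#}$ such that $2mQ(w)=d$ and $w\in z_p+K_p$ for all $p$.
\end{prop}

\begin{proof}
Suppose that there is no such $w$.

\medskip
\noindent {\it Step 1: a torus orbit which misses $B^{\times}U$.}
Using \eqref{eqident}, regard $z=(z_p)$ as an element of $\widehat S$.
By the Hasse--Minkowski theorem, there is $v\in B$ with $\trd(v)=0$ and $\nrd(v)=d$. Put $E=\q(v)$.
The elements $v$ and $z_p$ are conjugate under $B_p^{\times}$ for all $p$, and under $\OO_p^{\times}$ for almost all $p$.
So $g^{-1}vg=z$ for some $g\in \widehat B^{\times}$.

The map $\widehat E^{\times}\to C$ is surjective.
Indeed, a nontrivial character of $C$ killing the norms from $E$ would be the quadratic character of $E$, by class field theory.
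Its conductor would divide $4m$, contrary to (i).
Multiplying $g$ on the left by an element of $\widehat E^{\times}$, we may therefore assume that $g\in G$.

If $\tau g=\gamma u$ with $\tau \in \widehat E^{\times}$, $\gamma \in B^{\times}$ and $u\in U$, then $\gamma^{-1}v\gamma=uzu^{-1}$.
This element lies in $B\cap \widehat S=S$ and is congruent to $z$ modulo $m\widehat S$, so it could serve as $w$. Hence
\begin{equation} \label{eqmiss}
\widehat E^{\times}g\cap B^{\times}U=\emptyset.
\end{equation}
Note that $\widehat E^{\times}g$ is stable under right multiplication by any element of $\widehat B^{\times}$ commuting with $z$.

Let $\mathfrak o=E\cap g\widehat{\OO}g^{-1}$.
Each $z_p$ is primitive in $S_p$, and any $\xi \in B_p$ with $\xi-\bar{\xi}=v$ lies in $E_p$.
Therefore $\{\xi-\bar{\xi} : \xi \in \mathfrak o\}=\z v$, and the order $\mathfrak o$ has discriminant $-d$.

\medskip
\noindent {\it Step 2: the orbit lies in a set of small measure.}
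By (iii), there is $c_i\in \z$ with $\ord_{q_i}(c_i^2+d)=1$.
The element $t_i=c_i+z_{q_i}$ of $B_{q_i}^{\times}$ has type 1 and commutes with $z$.
For $I\subseteq \{1,\dots,3000\}$, put $t_I=\prod_{i\in I}t_i$, and let $\mathcal I$ be the family of those $I$ with $t_I\in G$.
Since squares are trivial in $C$, this family is the kernel of a homomorphism $(\z/2\z)^{3000}\to C$.
Thus $|\mathcal I|\ge 2^{3000}/(2m)$.

Let $\varphi_0$ be the characteristic function of $B^{\times}\backslash B^{\times}U$ in $X$.
Its integral $\mu$ is at least $10^{-272}$ by Lemma \ref{lemmass}. Define
$$
F(x)=\frac1{|\mathcal I|}\sum_{I\in \mathcal I}\varphi_0(xt_I),\qquad A=\{x\in X : F(x)=0\}.
$$
By \eqref{eqmiss}, the image of $\widehat E^{\times}g\cap G$ in $X$ is contained in $A$.
Let $\delta$ be the measure of $A$.
Apply Lemma \ref{lemram} to $\varphi_0-\mu$ and the elements $t_J^{-1}t_I$.
Since $2/\sqrt{q_i}\le 1/10$, we obtain
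$$
\delta \mu^2\le \|F-\mu\|_2^2\le \frac{\mu}{|\mathcal I|^2}\sum_{I,J\in \mathcal I}10^{-|I\triangle J|}\le \frac{\mu \,(1.1)^{3000}}{|\mathcal I|}\le 2m\mu \,(0.55)^{3000}.
$$
As $(0.55)^{3000}<10^{-778}$, it follows that $\delta<10^{-400}$.

The set $A$ is invariant under $U'=\bigcap_I t_IUt_I^{-1}$, where $I$ runs over all subsets of $\{1,\dots,3000\}$.
This group is obtained from $U$ by replacing each $U_{q_i}$ with an Iwahori subgroup.
Hence $\nrd(U')=\nrd(U)$ and
$$
[U:U']=\prod_i(q_i+1)\le 40000^{3000}<10^{13807}.
$$
By Lemma \ref{lemmass}, every $U'$-orbit in $X$ has measure at least $10^{-14100}$.
Fix representatives $g_1,g_2,\dots \in G$ of these orbits.

\medskip
\noindent {\it Step 3: few paths stay in $A$.}
By (ii), we may identify $\OO_q$ with $M_2(\z_q)$ in such a way that $z_q$ is diagonal.
Since $q$ is odd, $S_q$ consists of the matrices of trace zero.
Let $r$ be the least even integer with $P=q^r\ge 10^{400}$.
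Since $3\le q<10^{330}$, we have $r\le 840$ and $P\le 10^{800}$.
The element $a=\diag(P,1)$ of $B_q^{\times}$ commutes with $z$, and it lies in $G$ because $r$ is even.
Let $k$ be the least positive integer such that $Y=P^k\ge 2d^{3/8}$. Then $Y\le 2Pd^{3/8}$.

The {\it successors} of a coset $yU'$ in $G/U'$ are the $P+P/q$ cosets contained in $yU'aU'$.
An {\it admissible path} is a sequence of $2k+1$ cosets, each after the first a successor of the preceding one, which starts at some $g_jU'$ and whose image in $X$ lies in $A$.

Let $\mathcal T$ be the operator which averages a $U'$-invariant function over successors, and put $\mathcal T_A=1_A\mathcal T1_A$.
If $\varphi$ and $\psi$ are supported on $A$, then by subtracting their means and using Lemma \ref{lemram} we get
\begin{align*}
|\langle \mathcal T\varphi,\psi \rangle|&\le \left|\int_X\varphi\right|\left|\int_X\psi\right|+(r+1)P^{-1/2}\|\varphi\|_2\|\psi\|_2\\
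&\le \big(\delta+(r+1)P^{-1/2}\big)\|\varphi\|_2\|\psi\|_2.
\end{align*}
Since $\delta \le P^{-1/2}$, this shows that
$$
(P+P/q)\|\mathcal T_A\|\le \tfrac43\cdot 842\,P^{1/2}\le P^{0.51}.
$$
The number of admissible paths starting at $g_jU'$ is $(P+P/q)^{2k}(\mathcal T_A^{2k}1_A)(g_j)$.
Hence the total number of admissible paths is at most
\begin{equation} \label{eqpaths}
10^{14100}(P+P/q)^{2k}\int_X\mathcal T_A^{2k}1_A\le 10^{14100}Y^{1.02}\le 10^{14917}d^{0.3825}.
\end{equation}

\medskip
\noindent {\it Step 4: the ideal classes give too many paths.}
The group $\widehat E^{\times}\cap G$ has index at most $2m$ in $\widehat E^{\times}$.
So it contains a set $\Omega$ of at least $h(-d)/(2m)$ elements which are distinct in the class group $\widehat E^{\times}/E^{\times}\widehat{\mathfrak o}^{\times}$.
For each $\tau \in \Omega$, write $\tau g=\gamma g_ju$ with $\gamma \in B^{\times}$ and $u\in U'$.
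We attach to $\tau$ the vector
$$
v_{\tau}=\gamma^{-1}v\gamma=(g_ju)z(g_ju)^{-1}\in B
$$
and the path $(g_jua^sU')_{0\le s\le 2k}$.
This path is admissible because $\tau ga^s\in \widehat E^{\times}g\cap G$.

The pair $(j,v_{\tau})$ determines $\tau$.
Indeed, if $\tau'g=\gamma'g_ju'$ and $v_{\tau'}=v_{\tau}$, then $\gamma'\gamma^{-1}$ commutes with $v$, and so lies in $E^{\times}$.
Hence $\tau^{-1}\tau'\in E^{\times}(\widehat E^{\times}\cap gUg^{-1})\subseteq E^{\times}\widehat{\mathfrak o}^{\times}$.

Now fix one of the paths $(g_jua^sU')_s$ so obtained.
Put $y=g_jua^k$ and $\Gamma=B\cap y\widehat Sy^{-1}$. The inner product is integral on $\Gamma$.
If $\tau$ gives rise to this path, then $y^{-1}v_{\tau}y\in a^s\widehat Sa^{-s}$ for all $|s|\le k$.
Thus $v_{\tau}\in \Gamma$, and the component of $y^{-1}v_{\tau}y$ at $q$ has the shape
$$
\begin{pmatrix}\alpha&\beta\\ \beta'&-\alpha\end{pmatrix},\qquad \alpha \in \z_q,\quad \beta,\beta'\in Y\z_q.
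$$
Its determinant is $d$, so $\alpha^2\equiv -d\Mod{Y^2}$.
This leaves two possibilities for $\alpha$ modulo $Y^2$.
The conditions $\alpha \in Y^2\z_q$ and $\beta,\beta'\in Y\z_q$ define a sublattice $\Gamma_1\subseteq Y\Gamma$ of index $Y^4$ in $\Gamma$, and the vectors $v_{\tau}$ in question lie in two cosets of $\Gamma_1$.
By Lemma \ref{lemcap}, at most $8d^{1/12}$ elements of $\Omega$ give rise to the same path.

Combining this with Lemma \ref{lemclass} and \eqref{eqpaths}, we find that
$$
\frac{10^{-24}d^{0.49}}{2m}\le |\Omega|\le 8\cdot 10^{14917}d^{0.3825+1/12}.
$$
Hence $d^{0.024}<10^{15000}$, that is, $d<10^{625000}$. This contradicts (i).
\end{proof}

\section{Regular forms of rank exceeding 3} \label{sechigh}

Let $L$ be a lattice of rank at least 4, and let $K$ be a ternary sublattice with $m=\det K$.
If $p\nmid m$, then $K_p^{\#}=K_p$ represents every element of $\z_p$ primitively.
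In particular, every prime factor of $N(L)$ divides $m$.

For $x\in L$, let $z(x)\in K^{\#}$ be the orthogonal projection of $x$ to $\q K$, and put $\eta(x)=Q(x-z(x))$. Then
\begin{equation} \label{eqcoset}
Q(tx+u)=Q(tz(x)+u)+t^2\eta(x)\qquad (t\in \z,\ u\in K).
\end{equation}
If $\eta(x)\ne 0$, then $\det(K+\z x)=2m\eta(x)$. By \eqref{eqdivides}, we therefore have
\begin{equation} \label{eqheight}
2m\eta(x)\in N(L)\z \qquad \text{for all}\ x\in L.
\end{equation}
Throughout this section, we put $R=10^{700000}$.

\begin{prop} \label{propmain}
Let $L$ be a primitive lattice of rank at least 4, and put $N=N(L)$.
If a sublattice $M$ of $L$ represents every $n\in \loc(L)$ with $n\le RN$, then $M$ represents every $n\in \loc(L)$.
\end{prop}

\begin{proof}
The hypothesis implies that $L$ is regular up to $N$.
By Lemma \ref{lemsection}, we may take the lattice $K$ above inside $M$, with $m<10^{54}$.

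Suppose that the assertion is false, and let $n$ be the least element of $\loc(L)$ not represented by $M$. Then $n>RN$.
Moreover,
\begin{equation} \label{eqminimal}
\ord_pn\le \nu_p+1\qquad \text{for all}\ p,
\end{equation}
for otherwise $n/p^2$ would lie in $\loc(L)$ and hence in $Q(M)$.
Write $n=n_1n_2$, where every prime factor of $n_1$ divides $m$ and $\gcd(n_2,m)=1$.
By \eqref{eqminimal}, $n_1\le mN$.

\medskip
\noindent {\it Step 1: a fourth vector.}
We claim that there are $x\in M$ and an integer $1\le c\le 8m^3$ such that
\begin{equation} \label{eqfourth}
Q(x)\in n(\z_p^{\times})^2\ \ \text{for all}\ p\mid m,\qquad 2m\eta(x)\in \{cN,\ m^8cN\}.
\end{equation}
Let $n_3$ be the least positive residue of $n_2$ modulo $4m$.
Then $n_1n_3\in n(\z_p^{\times})^2$ for all $p\mid m$.
So $n_1n_3$ is an element of $\loc(L)$ not exceeding $4m^2N$, and $n_1n_3=Q(x_0)$ for some $x_0\in M$.
If $\eta(x_0)\ne 0$, then $x=x_0$ will do, by \eqref{eqheight}.

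Assume that $\eta(x_0)=0$.
By Hilbert reciprocity, $\q_{p_0}K$ is anisotropic for some prime $p_0$, which must divide $m$.
This space omits a square class of $\q_{p_0}^{\times}$, and every square class contains a positive multiple of $N$ not exceeding $4m^2N$.
Hence there is $x_1\in M$ with $\eta(x_1)\ne 0$, $N\mid Q(x_1)$ and $Q(x_1)\le 4m^2N$.
Put $x=x_0+m^4x_1$, so that $\eta(x)=m^8\eta(x_1)$.
Let $p\mid m$ and $j=\min(\ord_pn,\nu_p)$.
Then $j\ge \ord_pn-1$ by \eqref{eqminimal}, and $p^j\mid b(x_0,x_1)$ by Lemma \ref{leminner}.
Thus $Q(x)-Q(x_0)\in p^3n\z_p$, and \eqref{eqfourth} holds.

From now on, write $z=z(x)$, $\eta=\eta(x)$ and $e=2m\eta$. Note that $\eta \le 4m^{10}N$.

\medskip
\noindent {\it Step 2: the primes dividing $m$.}
Let $p\mid m$, and put $\alpha=\ord_pn$, $\mu=\ord_pm$ and $\beta=\lceil (\alpha+3)/2\rceil$.
There is $y_p\in z+K_p$ such that
$$
y_p\notin p^{\beta+\mu+1}K_p^{\#},\qquad Q(y_p)+\eta \in n(\z_p^{\times})^2.
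$$
Indeed, $y_p=z$ works unless $z\in p^{\beta+\mu+1}K_p^{\#}$.
In that case take $y_p=z+p^{\beta}u$ with $u\in K_p\setminus pK_p$.
Then $u\notin p^{\mu+1}K_p^{\#}$ because $mK^{\#}\subseteq K$, and $Q(y_p)\equiv Q(z)\Mod{p^{\alpha+3}}$.

Let $\sigma_p$ be the largest integer with $y_p\in p^{\sigma_p}K_p^{\#}$. Then
\begin{equation} \label{eqsigma}
0\le 2\sigma_p\le 2\beta+2\mu \le \alpha+6\mu.
\end{equation}
Choose $t_p\in \z_p^{\times}$ with $t_p^2(Q(y_p)+\eta)=n$, and let $t$ be any integer satisfying
\begin{equation} \label{eqcong}
t\equiv t_p\Mod{p^{7\mu}}.
\end{equation}
By \eqref{eqsigma},
$$
n-t^2\eta-Q(ty_p)=(t_p^2-t^2)(Q(y_p)+\eta)\in p^{2\sigma_p+1}\z_p.
$$
Take $u'\in K_p$ with $\ord_pb(y_p,u')=\sigma_p$.
By \eqref{eqhensel}, the values $Q(ty_p+p^{\sigma_p+1}\theta u')$ with $\theta \in \z_p$ fill $Q(ty_p)+p^{2\sigma_p+1}\z_p$.
So there is a vector $y_p'$ with
\begin{equation} \label{eqlocal}
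y_p'\in tz+K_p,\qquad Q(y_p')=n-t^2\eta,\qquad y_p'\in p^{\sigma_p}K_p^{\#}\setminus p^{\sigma_p+1}K_p^{\#}.
\end{equation}
For $p\nmid m$, we put $\sigma_p=0$. Then a vector satisfying \eqref{eqlocal} exists for every $t$.

\medskip
\noindent {\it Step 3: the auxiliary primes.}
Put $\Delta(t)=et^2-2mn$, and let $\ell$ be a prime not dividing $6me$.
If $\ell \nmid n$, then $\sum_{t\bmod \ell}\leg{\Delta(t)}{\ell}=-\leg e{\ell}$, and at least three terms of the sum are nonzero.
So both $1$ and $-1$ occur among them.
If $\ell \mid n$, then $\ord_{\ell}n=1$ by \eqref{eqminimal}.
In this case $\ord_{\ell}\Delta(t)=1$ when $\ell \mid t$, and $\leg{\Delta(t)}{\ell}=\leg e{\ell}$ otherwise.
Hence, by prescribing $t$ modulo $\ell$, we can achieve any one of the following:
\begin{enumerate}[(a)]
\item $\leg{\Delta(t)}{\ell}=1$, provided that $\leg e{\ell}=1$;
\item $\leg{\Delta(t)}{\ell}=1$ or $\ord_{\ell}\Delta(t)=1$;
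\item $\q(\sqrt{\Delta(t)})$ differs from at least half of the members of a given finite set of quadratic fields, this half being independent of $t$.
\end{enumerate}
For (c), observe that two different decomposition types of $\ell$ are at our disposal, and choose the one shared by fewer of the given fields.

Let $N_0$ be the squarefree integer such that $N/N_0$ is a square. Then $N_0\mid m$.
Let $q$ be a prime factor of $9m^2N_0c-1$.
Then $q<72m^6<10^{330}$ and $q\nmid 6me$, and $\leg eq=1$ by \eqref{eqfourth}.
We impose (a) at $q$.

There are more than 4000 primes between 400 and 40000.
The prime factors of $me$ divide $mc<10^{217}$, so fewer than 100 of these primes divide $meq$.
We impose (b) at 3000 of the remaining ones.
At 200 others we use (c) repeatedly, which ensures that $\q(\sqrt{\Delta(t)})\notin \mathcal E$.

By the Chinese remainder theorem, all these conditions, together with \eqref{eqcong} for every $p\mid m$, are met by an integer $t$ with
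$$
0<t\le m^7q\cdot 40000^{3200}<10^{16000}.
$$
For this $t$ we have $t^2\eta<RN/2<n/2$.

\medskip
\noindent {\it Step 4: a representation of $n$.}
Put $s=\prod_{p\mid m}p^{\sigma_p}$.
By \eqref{eqsigma}, $s^2\le m^6n_1\le m^7N$.
For every prime $p$, the vector $z_p=y_p'/s$ is primitive in $K_p^{\#}$, and
$$
2mQ(z_p)=d,\qquad \text{where}\quad d=\frac{2m(n-t^2\eta)}{s^2}=-\frac{\Delta(t)}{s^2}.
$$
By \eqref{eqident}, the rational number $d$ lies in every $\z_p$, so it is an integer.
Also $d\ge R/m^6>10^{625000}$.
Since $s$ is prime to the auxiliary primes, Step 3 supplies the other hypotheses of Proposition \ref{propter}.

We obtain $w\in K^{\#}$ such that $Q(sw)=n-t^2\eta$ and $sw\in tz+K_p$ for all $p$.
Then $u=sw-tz$ lies in $K$, and $Q(tx+u)=n$ by \eqref{eqcoset}.
As $tx+u\in M$, this contradicts the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtest}]
Multiplying $f$ by a positive integer multiplies $N(f)$, the represented integers and the locally represented integers by the same factor.
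So we may assume that $f$ is primitive.
The theorem now follows from Proposition \ref{propmain} with $M=L$.
\end{proof}

\begin{rmk} \label{rmksharp}
Let $k\ge 2$ and $f=x^2+y^2+z^2+9\cdot 4^kw^2$.
An integer $4^i(8j+7)$ is represented by $f$ over $\z_2$ if and only if $i\ge k-1$.
By the three-square theorem, $N(f)=2^{2k-3}$, and the least locally represented integer which $f$ does not represent is $7\cdot 4^{k-1}=14N(f)$.
Thus the bound in Theorem \ref{thmtest} has the correct order of growth in $N(f)$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thmrank}]
Let $L$ be a regular lattice.
We may assume that it is primitive and has rank at least 4. Put $N=N(L)$.
By Lemma \ref{lemsection}, $L$ contains a ternary lattice $K$ with $m=\det K<10^{54}$.

By \eqref{eqcoset}, the set of values of $Q$ on a coset $x+K$ depends only on the pair
$$
\big(\eta(x),\ z(x)+K\big)\in \q \times (K^{\#}/K).
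$$
If $Q(x)\le RN$, then $2m\eta(x)/N$ is an integer between $0$ and $2mR$, by \eqref{eqheight}.
Hence the vectors $x\in L$ with $Q(x)\le RN$ give rise to at most $m(2mR+1)$ pairs.
Choose one vector for each of these pairs, and let $M$ be the sublattice generated by them and $K$.
Its rank is at most
$$
3+m(2mR+1)<10^{10^6}.
$$
By construction, $M$ represents every value of $L$ up to $RN$.
Since $L$ is regular, Proposition \ref{propmain} applies and gives $Q(M)=Q(L)$.
If $L$ is new, then $M=L$.
\end{proof}

\end{document}
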